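# The Shapiro–Sundberg conjecture and the components of the space of composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Shapiro and Sundberg conjectured that two composition operators on $H^2$ lie in the same component if and only if their difference is compact. The "only if" half was disproved in 2003. We prove the "if" half: each class of composition operators modulo the compact operators is contractible. We also identify the component of the compact composition operators. It consists of the non-isolated operators whose symbols have no finite angular derivative. Finally, we characterize all components on Bergman spaces induced by two-sided doubling weights, including the standard weights.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $m$ normalized arc length on $\mathbb T=\partial\mathbb D$, and $\mathcal S$ the set of analytic maps $\mathbb D\to\mathbb D$. For $\varphi\in\mathcal S$ put $C_\varphi f=f\circ\varphi$. We write $\mathcal C(X)$ for the set of composition operators on a space $X$, with the operator norm topology. Put
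$$
\rho(x,y)=\left|\frac{x-y}{1-\bar xy}\right|,\qquad D_\varphi(z)=\frac{1-|z|^2}{1-|\varphi(z)|^2}.
$$
Functions are identified with their nontangential boundary values. We call $\varphi$ *non-extreme* if $\log(1-|\varphi|)\in L^1(m)$.

### Previous results

Berkson [1] showed that $C_\varphi$ is isolated in $\mathcal C(H^2)$ if $|\varphi|=1$ on a set of positive measure. Shapiro and Sundberg [18] showed that $C_\varphi$ is not isolated if $\varphi$ is non-extreme. They asked for descriptions of the components, the isolated points and the compact differences. They conjectured that $C_\varphi$ and $C_\psi$ lie in the same component if and only if $C_\varphi-C_\psi$ is compact.

Compact differences are now well understood. Moorhouse [14] characterized them on the standard Bergman spaces, and Liu, Rättyä and Wu [11] treated doubling weights. On $H^2$ they were characterized by Choe, Choi, Koo and Yang [5] and by Choe, Choi, Koo and Park [3]. Criteria in terms of counting functions were recently given by Gallardo-Gutiérrez, Nieminen and Saksman [8] and by Li and Shi [10].

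Much less was known about components.

- Bourdon [2] and Moorhouse and Toews [15] found operators in the same component whose difference is not compact. The other half of the conjecture is recorded as unsettled in [19, §5], and to my knowledge it has remained open.
- The compact composition operators lie in a single component $\mathcal C_K$ of $\mathcal C(H^2)$ [18]. By a theorem of MacCluer [12], the symbol of a member of $\mathcal C_K$ has no finite angular derivative. Gallardo-Gutiérrez, González, Nieminen and Saksman [7] constructed non-compact members of $\mathcal C_K$ and asked for all of them [7, Problem 5.4].
- On Bergman spaces, a necessary condition for lying in the same component is in [12], and a sufficient condition is in [14]. Symbols with smooth boundary behaviour are studied in [9], and continuity of straight segments on $H^2$ is studied in [4]. A complete description of the components was known for $H^\infty$ [13].

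### New results

**Theorem A.** *If $C_\varphi-C_\psi$ is compact on $H^2$, then $C_\varphi$ and $C_\psi$ lie in the same path component of $\mathcal C(H^2)$. In fact, for each $\varphi\in\mathcal S$ the set $\{C_\psi: C_\psi-C_\varphi\text{ is compact}\}$ is contractible in the norm topology.*

Let $\mathcal N$ be the set of $\varphi\in\mathcal S$ that have no finite angular derivative at any point of $\mathbb T$.

**Theorem B.** *For $\varphi\in\mathcal S$ the following are equivalent.*

1. *$C_\varphi\in\mathcal C_K$.*
2. *$C_\varphi$ is joined to a compact composition operator by a path in $\mathcal C(H^2)$.*
3. *$\varphi\in\mathcal N$, and $C_\varphi$ is not isolated in $\mathcal C(H^2)$.*
4. *$C_\varphi$ lies in the norm closure of $\{C_\psi:\psi\in\mathcal N,\ \psi\text{ non-extreme}\}$.*

*In particular, for non-extreme $\varphi$, we have $C_\varphi\in\mathcal C_K$ if and only if $\varphi$ has no finite angular derivative.*

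Thus isolation and MacCluer's condition are the only obstructions to membership of $\mathcal C_K$.

Let $\mathcal D$ be the class of two-sided doubling radial weights used in [11]; see Section 5. It contains the standard weights $(1-|z|^2)^\alpha$, $\alpha>-1$.

**Theorem C.** *Let $0<p<\infty$, $\omega\in\mathcal D$ and $\varphi,\psi\in\mathcal S$. The following are equivalent.*

- *(a) $C_\varphi$ and $C_\psi$ lie in the same component of $\mathcal C(A^p_\omega)$.*
- *(b) The map $t\mapsto C_{(1-t)\varphi+t\psi}$ is norm continuous on $[0,1]$.*
- *(c) For every $\varepsilon>0$ there is $r<1$ such that*
$$
\max\{D_\varphi(z),D_\psi(z)\}\ge\varepsilon\quad\Longrightarrow\quad\rho(\varphi(z),\psi(z))\le r .
$$

*Condition (c) is also necessary for $C_\varphi$ and $C_\psi$ to lie in the same component of $\mathcal C(H^2)$.*

So the Bergman components are convex sets of symbols, and they do not depend on $p$ or $\omega$. The main point is (a)⇒(c). The implication (c)⇒(b) follows the method of [14, 15].

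Theorems A and B also hold on $H^p$ for $1<p<\infty$. Compactness of differences is independent of $p$ by [16]. The topology is independent of $p$ by interpolation, since a norm convergent sequence $C_{\varphi_n}$ has $\sup_n|\varphi_n(0)|<1$ and is therefore bounded on every Hardy space.

We do not describe the components of $\mathcal C(H^2)$ whose symbols have a finite angular derivative. Nor do we give a function-theoretic test for isolation of an extreme symbol.

The main idea for Theorems A and B is to replace the straight segment by
$$
\gamma_t=\frac{(1-t)\varphi+t\lambda\psi}{(1-t)+t\lambda},
$$
where $\lambda$ is analytic and $\lambda(1-\bar\varphi\psi)>0$ on $\mathbb T$. Geometrically, this makes almost every boundary value travel along a hyperbolic geodesic while the maps remain analytic.

**Notation.** Put $\sigma_a(w)=(a-w)/(1-\bar aw)$ and $\Delta(a,r)=\{w:\rho(a,w)<r\}$. Let $dA$ be area measure. In Sections 2–4, $\|\cdot\|$ denotes the $L^2(m)$ norm or the operator norm on $H^2$.

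For analytic $g$ put $g^\#(w)=\sup_{\Delta(w,4/5)}|g|$. Subharmonicity and the Schwarz lemma give
$$
g^\#(w)^p\lesssim\int_{\Delta(w,9/10)}\frac{|g(a)|^p}{(1-|a|)^2}\,dA(a), \tag{1.1}
$$
$$
|g(x)-g(y)|\le4\rho(x,y)\sup_{\Delta(x,1/2)}|g|\qquad\text{if }\rho(x,y)<\tfrac12 . \tag{1.2}
$$

## 2. A metric on the symbols

For $a\in\mathbb D$ let
$$
e_a(w)=\frac{\sqrt{1-|a|^2}\;w}{1-\bar aw},\qquad\text{so that}\qquad
e_a(x)-e_a(y)=\frac{\sqrt{1-|a|^2}\,(x-y)}{(1-\bar ax)(1-\bar ay)} .
$$
These are unit vectors of $H^2$, and they tend weakly to $0$ as $|a|\to1$. Define
$$
\delta(\varphi,\psi)=\sup_{a\in\mathbb D}\|e_a\circ\varphi-e_a\circ\psi\| .
$$
Taking $a=0$ gives $\|\varphi-\psi\|\le\delta(\varphi,\psi)$.

The next lemma is a form of the reproducing kernel thesis of [3]; see also [8, 10]. We include a proof of the version we need.

**Lemma 1.** *Let $T=C_\varphi-C_\psi$. Then $\delta(\varphi,\psi)\le\|T\|\le C\delta(\varphi,\psi)$ with an absolute constant $C$. Moreover, $T$ is compact if and only if $\|Te_a\|\to0$ as $|a|\to1$.*

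*Proof.* Write $dA_1=(1-|a|^2)\,dA(a)$. We claim that, for analytic $g$, points $x,y\in\mathbb D$ and $u,v\in\mathbb C$,
$$
|ug(x)-vg(y)|^2\lesssim\int_{\mathbb D}g^\#(a)^2\,|ue_a'(x)-ve_a'(y)|^2\,dA_1(a). \tag{2.1}
$$
Let $E_x^2$ and $E_y^2$ be the integrals of $|ue_a'(x)-ve_a'(y)|^2\,dA_1(a)$ over $\Delta(x,1/2)$ and $\Delta(y,1/2)$ respectively. Put $c=\sigma_x(y)$ and $v_1=v(1-\bar xc)^2$. For $a=\sigma_x(b)$ we have
$$
ue_a'(x)-ve_a'(y)=\frac{\sqrt{1-|a|^2}}{(1-\bar ax)^2}\left(u-\frac{v_1}{(1-c\bar b)^2}\right).
$$
Changing variables and keeping the first two Taylor coefficients in $\bar b$ gives
$$
E_x^2\asymp\int_{|b|<1/2}\left|u-\frac{v_1}{(1-c\bar b)^2}\right|^2dA(b)\gtrsim|u-v_1|^2+|cv_1|^2 .
$$

If $|c|\ge1/2$, then $|u|\lesssim E_x$, and by symmetry $|v|\lesssim E_y$. If $|c|<1/2$, then $|v|\le4|v_1|$ and $|v-v_1|\le3|cv|$, so $|u-v|+|cv|\lesssim E_x$. Using (1.2) in the second case, we obtain in both cases
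$$
|ug(x)-vg(y)|\lesssim E_x\sup_{\Delta(x,1/2)}|g|+E_y\sup_{\Delta(y,1/2)}|g| .
$$
Since $\Delta(x,1/2)\subset\Delta(a,4/5)$ for $a\in\Delta(x,1/2)$, and likewise for $y$, this proves (2.1).

Apply (2.1) with $g=f'$, $(x,y)=(\varphi(z),\psi(z))$ and $(u,v)=(\varphi'(z),\psi'(z))$, and integrate against $dA_1(z)$. The Littlewood–Paley formula gives
$$
\|Tf\|^2\lesssim|Tf(0)|^2+\int_{\mathbb D}(f')^\#(a)^2\,\|Te_a\|^2\,dA_1(a). \tag{2.2}
$$
By (1.1) and Fubini's theorem, $\int_{\mathbb D}((f')^\#)^2\,dA_1\lesssim\|f\|^2$.

Now let $x=\varphi(0)$ and $y=\psi(0)$. The squared norm of the functional $f\mapsto f(x)-f(y)$ on $H^2$ is
$$
\rho(x,y)^2\left(\frac1{1-|x|^2}+\frac1{1-|y|^2}-1\right)\le|Te_x(0)|^2+|Te_y(0)|^2\le2\delta(\varphi,\psi)^2 .
$$
Hence $\|T\|\lesssim\delta(\varphi,\psi)$. The inequality $\delta(\varphi,\psi)\le\|T\|$ is immediate.

If $T$ is compact, then $\|Te_a\|\to0$. Conversely, suppose that $\|Te_a\|\to0$ and that $f_n\to0$ weakly. Then $Tf_n(0)\to0$ and $(f_n')^\#\to0$ locally uniformly, so (2.2) gives $\|Tf_n\|\to0$. ∎

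We may therefore identify $\mathcal C(H^2)$ with the metric space $(\mathcal S,\delta)$.

This space is complete. Indeed, suppose $C_{\varphi_n}\to T$ in norm. Then $\varphi_n\to\varphi:=Te_0$ in $H^2$. Also $|\varphi(0)|<1$, because $\|C_{\varphi_n}\|^2\ge(1-|\varphi_n(0)|^2)^{-1}$. Thus $\varphi\in\mathcal S$, and pointwise convergence gives $T=C_\varphi$.

## 3. Analytic geodesics and the proof of Theorem A

Fix distinct $\varphi,\psi\in\mathcal S$, and put $F_a=e_a\circ\psi-e_a\circ\varphi$. For an analytic function $\Lambda$ on $\mathbb D$ and $a\in\overline{\mathbb D}$, write
$$
\Lambda_a=\Lambda\,\frac{1-\bar a\psi}{1-\bar a\varphi},\qquad \chi_\Lambda=\frac{\varphi+\Lambda\psi}{1+\Lambda}.
$$
Call $\Lambda$ *admissible* if $\operatorname{Re}\Lambda_a\ge-\frac12$ on $\mathbb D$ for all $a\in\mathbb D$. By continuity the inequality then holds for all $a\in\overline{\mathbb D}$.

**Lemma 2.** *If $\Lambda$ is admissible, then $\chi_\Lambda\in\mathcal S$, and for all $a\in\mathbb D$,*
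$$
e_a\circ\chi_\Lambda-e_a\circ\varphi=\frac{\Lambda_a}{1+\Lambda_a}\,F_a,\qquad\left|\frac{\Lambda_a}{1+\Lambda_a}\right|\le1 . \tag{3.1}
$$
*In particular $\delta(\chi_\Lambda,\varphi)\le\delta(\psi,\varphi)$.*

*Proof.* Since $\Lambda_0=\Lambda$, the function $\chi_\Lambda$ is analytic. For every $a\in\overline{\mathbb D}$,
$$
1-\bar a\chi_\Lambda=\frac{(1-\bar a\varphi)(1+\Lambda_a)}{1+\Lambda}, \tag{3.2}
$$
and the right side has no zeros in $\mathbb D$. If $|\chi_\Lambda(z)|\ge1$ for some $z$, the choice $\bar a=1/\chi_\Lambda(z)$ contradicts this. So $\chi_\Lambda\in\mathcal S$.

Formula (3.2) also gives
$$
e_a\circ\chi_\Lambda=\frac{e_a\circ\varphi+\Lambda_a\,e_a\circ\psi}{1+\Lambda_a},
$$
which is the identity in (3.1). Finally, $|w|\le|1+w|$ whenever $\operatorname{Re}w\ge-\frac12$. ∎

We also record the identity
$$
|1+\Lambda|^2(1-|\chi_\Lambda|^2)=1-|\varphi|^2+|\Lambda|^2(1-|\psi|^2)+2\operatorname{Re}(\Lambda q),\qquad q:=1-\bar\varphi\psi. \tag{3.3}
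$$

Almost everywhere on $\mathbb T$ we have $2\operatorname{Re}q\ge|\varphi-\psi|^2>0$. Hence $\theta=\arg q\in(-\frac\pi2,\frac\pi2)$ is defined a.e. Here and below $\arg$ is the principal argument. Define
$$
\lambda(z)=\exp\left(-i\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\theta(\zeta)\,dm(\zeta)\right). \tag{3.4}
$$
Then $\log\lambda\in H^2$, and $\arg\lambda$ is the Poisson integral of $-\theta$. Consequently $\operatorname{Re}\lambda>0$ in $\mathbb D$, and $\lambda q>0$ a.e. on $\mathbb T$. Interchanging $\varphi$ and $\psi$ replaces $\lambda$ by $1/\lambda$.

**Lemma 3.** *$\operatorname{Re}\lambda_a\ge0$ on $\mathbb D$ for every $a\in\overline{\mathbb D}$.*

*Proof.* By continuity we may assume $|a|<1$. The function
$$
h=\arg\lambda+\arg(1-\bar a\psi)-\arg(1-\bar a\varphi)
$$
is a bounded harmonic branch of the argument of $\lambda_a$. Almost everywhere on $\mathbb T$ we have $|h|<3\pi/2$ and $\arg\lambda=\arg(1-\varphi\bar\psi)$. So $h$ is there an argument of
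$$
\frac{(1-|a|^2)(1-\varphi\bar\psi)}{(1-\bar a\varphi)(1-a\bar\psi)}=1-\sigma_a(\varphi)\overline{\sigma_a(\psi)} .
$$
This number has positive real part, because $\sigma_a(\varphi)$ and $\sigma_a(\psi)$ are distinct points of $\overline{\mathbb D}$. Therefore $|h|<\pi/2$ a.e. on $\mathbb T$, and hence $|h|\le\pi/2$ in $\mathbb D$. ∎

Thus $s\lambda$ is admissible for every $s\ge0$. By Lemma 2, the maps
$$
\gamma_t=\frac{(1-t)\varphi+t\lambda\psi}{(1-t)+t\lambda},\qquad0\le t\le1,
$$
belong to $\mathcal S$. They satisfy $\gamma_0=\varphi$, $\gamma_1=\psi$, and
$$
|e_a\circ\gamma_t-e_a\circ\varphi|\le|e_a\circ\psi-e_a\circ\varphi|\qquad(a\in\mathbb D,\ 0\le t\le1). \tag{3.5}
$$

**Proof of Theorem A.** Fix $\varphi$ and let $\mathcal K=\{\psi\in\mathcal S:C_\psi-C_\varphi\text{ is compact}\}$. For $\psi\ne\varphi$, let $\Gamma(\psi,t)$ be the map $\gamma_t$ built from $\varphi$ and $\psi$. Put $\Gamma(\varphi,t)=\varphi$.

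By (3.5) and Lemma 1, $\Gamma$ maps $\mathcal K\times[0,1]$ into $\mathcal K$. Also $\Gamma(\psi,0)=\varphi$ and $\Gamma(\psi,1)=\psi$. It remains to prove that $\Gamma$ is continuous.

Let $(\psi_n,t_n)\to(\psi,t)$ in $\mathcal K\times[0,1]$, and put $\chi_n=\Gamma(\psi_n,t_n)$ and $\chi=\Gamma(\psi,t)$. If $\psi=\varphi$, then $\delta(\chi_n,\chi)\le\delta(\psi_n,\varphi)\to0$.

Suppose $\psi\neq\varphi$. Since the sequence is arbitrary, it suffices to prove $\delta(\chi_n,\chi)\to0$ along a subsequence. We may assume that $\psi_n\ne\varphi$ and that $\psi_n\to\psi$ a.e. on $\mathbb T$. Then $\arg(1-\bar\varphi\psi_n)\to\theta$ in $L^2$ by dominated convergence. So the exponents in (3.4) converge in $H^2$, and along a further subsequence they converge a.e. Since $(1-t)+t\lambda\ne0$ a.e., we get $\chi_n\to\chi$ a.e., and hence $\|\chi_n-\chi\|\to0$.

Fix $r<1$. For $|a|\le r$,
$$
\|e_a\circ\chi_n-e_a\circ\chi\|\le(1-r)^{-2}\|\chi_n-\chi\| .
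$$
For $|a|>r$, compare both terms with $e_a\circ\varphi$ and use (3.5):
$$
\|e_a\circ\chi_n-e_a\circ\chi\|\le\|e_a\circ\psi_n-e_a\circ\varphi\|+\|F_a\|\le\delta(\psi_n,\psi)+2\|F_a\| .
$$
Thus $\limsup_n\delta(\chi_n,\chi)\le2\sup_{|a|>r}\|F_a\|$. The right side tends to $0$ as $r\to1$, because $C_\psi-C_\varphi$ is compact. ∎

## 4. The component of the compact operators

We use the following standard facts on Aleksandrov–Clark measures; see [6, Chapter 9] or [7, §2]. For $\varphi\in\mathcal S$ and $a\in\overline{\mathbb D}$, let $\tau_a$ be the positive measure on $\mathbb T$ whose Poisson integral is $\operatorname{Re}\frac{1+\bar a\varphi}{1-\bar a\varphi}$. The map $a\mapsto\tau_a$ is weak-star continuous on $\overline{\mathbb D}$. For $\alpha,\zeta\in\mathbb T$,
$$
\frac{1-\bar\zeta z}{1-\bar\alpha\varphi(z)}\longrightarrow\tau_\alpha(\{\zeta\})\qquad\text{as }z\to\zeta\text{ nontangentially}. \tag{4.1}
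$$
Finally, $\varphi\in\mathcal N$ if and only if all the limits (4.1) are zero.

### 4.1. Midpoints

**Lemma 4.** *Let $\varphi\ne\psi$, and let $\mu=\gamma_{1/2}=\chi_\lambda$. Then $\mu$ is non-extreme. If $\varphi\in\mathcal N$, then $\mu\in\mathcal N$, with no assumption on $\psi$.*

*Proof.* By (3.3), a.e. on $\mathbb T$,
$$
|1+\lambda|^2(1-|\mu|^2)\ge2|\lambda||q|\ge|\lambda|\,|\varphi-\psi|^2 .
$$
Both $\log|\lambda|$ and $\log|\varphi-\psi|$ are integrable, so $\mu$ is non-extreme.

Now let $\varphi\in\mathcal N$. Fix $\alpha,\zeta\in\mathbb T$ and put $\nu=\lambda_\alpha$. This function has no zeros, and $\operatorname{Re}\nu\ge0$. By (3.2),
$$
\frac1{1-\bar\alpha\mu}=\frac1{1+\nu}\cdot\frac1{1-\bar\alpha\varphi}+\frac\nu{1+\nu}\cdot\frac1{1-\bar\alpha\psi}. \tag{4.2}
$$
Let $b\ge0$ be the limit (4.1) for $\psi$. If $b=0$, then (4.2) shows that the limit for $\mu$ is zero. If $b>0$, the same conclusion follows once we prove that $\nu(r\zeta)\to0$ as $r\to1$.

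Assume $b>0$, and put
$$
\Phi=\frac{1+\bar\alpha\varphi}{1-\bar\alpha\varphi},\qquad\Psi=\frac{1+\bar\alpha\psi}{1-\bar\alpha\psi}.
$$
As $z\to\zeta$ nontangentially, $(1-\bar\zeta z)\Phi\to0$ and $(1-\bar\zeta z)\Psi\to2b$. In particular $\Phi/\Psi\to0$.

For $\operatorname{Re}w\ge0$ and $\bar a=\bar\alpha\frac{w-1}{w+1}$, direct calculation gives
$$
\nu\,\frac{\Psi+w}{\Phi+w}=\lambda_a .
$$
By Lemma 3 it follows that, throughout $\mathbb D$,
$$
\bigl|\arg\nu+\arg(\Psi+w)-\arg(\Phi+w)\bigr|\le\frac\pi2 . \tag{4.3}
$$
No multiple of $2\pi$ can intervene here, since the left side is less than $3\pi/2$.

At each point $z$, apply (4.3) with the two values $w=\pm i|\Phi(z)\Psi(z)|^{1/2}$. As $z\to\zeta$ nontangentially, we have $w/\Psi\to0$ and $\Phi/w\to0$. Hence
$$
\arg(\Psi+w)=\arg\Psi+o(1),\qquad\arg(\Phi+w)=\pm\frac\pi2+o(1).
$$
The two resulting inequalities force $\arg\nu+\arg\Psi\to0$. We also know that $\arg\Psi+\arg(1-\bar\zeta z)\to0$. So the analytic function
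$$
U(z)=\log\nu(z)-\log(1-\bar\zeta z)
$$
satisfies $\operatorname{Im}U\to0$ nontangentially at $\zeta$.

The gradient estimate for harmonic functions on the discs $|z-r\zeta|<(1-r)/2$ gives $(1-r)U'(r\zeta)\to0$. Integrating, $U(r\zeta)=o\bigl(\log\frac1{1-r}\bigr)$. Therefore $|\nu(r\zeta)|=(1-r)^{1+o(1)}\to0$. ∎

### 4.2. Deforming a symbol one arc at a time

Call a pair $(\varphi,\psi)$ *diffuse* if
$$
\sup_{a\in\mathbb D}\|1_J\,(e_a\circ\psi-e_a\circ\varphi)\|\longrightarrow0\qquad\text{as }m(J)\to0,
$$
uniformly over arcs $J\subset\mathbb T$. The idea of changing a symbol on short arcs, and the argument for the next lemma, come from [7, §4].

**Lemma 5.** *If $\varphi,\psi\in\mathcal N$, then $(\varphi,\psi)$ is diffuse.*

*Proof.* For $|a|<1$ we have
$$
d\tau_a=\frac{1-|a\varphi|^2}{|1-\bar a\varphi|^2}\,dm\ge|e_a\circ\varphi|^2\,dm .
$$
Since $\varphi\in\mathcal N$, no $\tau_a$ with $|a|\le1$ has an atom.

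Suppose that $\tau_{a_n}(J_n)\ge\varepsilon$ for arcs $J_n$ with $m(J_n)\to0$. Along a subsequence, $a_n\to a\in\overline{\mathbb D}$ and $J_n$ shrinks to a point $\zeta$. By weak-star continuity, every closed arc centred at $\zeta$ has $\tau_a$-measure at least $\varepsilon$. So $\tau_a$ has an atom, a contradiction.

Hence $\sup_a\|1_J\,e_a\circ\varphi\|\to0$ as $m(J)\to0$. The same holds for $\psi$. ∎

Call a pair *good* if it is diffuse and both maps are non-extreme.

**Lemma 6.** *Let $(\varphi,\psi)$ be good, and let $\varepsilon>0$. There is a finite chain $\varphi=\chi_0,\chi_1,\dots,\chi_n=\psi$ in $\mathcal S$ such that each pair $(\chi_{j-1},\chi_j)$ is good and*
$$
\delta(\chi_{j-1},\chi_j)\le\varepsilon,\qquad\delta(\chi_j,\varphi)\le2\delta(\varphi,\psi).
$$

*Proof.* We may assume $M=\delta(\varphi,\psi)>0$. The midpoint $\mu=\chi_\lambda$ is unchanged when $\varphi$ and $\psi$ are interchanged. So it suffices to construct such a chain from $\varphi$ to $\mu$ that stays within distance $M$ of $\varphi$.

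*Step 1: a convex family of admissible functions.* Put
$$
L=\log\frac{1+|\lambda|}{1-|\varphi|}\quad\text{on }\mathbb T .
$$
Then $L\ge0$, $L\in L^1(m)$, and $|\lambda_a|\le2e^L$ a.e. for every $a$. Let $\mathcal P$ be the set of $G\in H^\infty$ such that
$$
\operatorname{dist}\bigl(G,[0,\infty)\bigr)\le\tfrac14e^{-L}\quad\text{a.e. on }\mathbb T .
$$
This set is convex and contains $0$ and $1$.

We claim that $\lambda G$ is admissible for $G\in\mathcal P$. For $s>0$, the function $\lambda_a/(1+s\lambda_a)$ is bounded, has nonnegative real part, and has modulus at most $|\lambda_a|$. Hence the bounded analytic function $G\lambda_a/(1+s\lambda_a)$ has real part at least $-\frac12$ a.e. on $\mathbb T$, and therefore in $\mathbb D$. Letting $s\to0$ proves the claim.

Write $\chi[G]=\chi_{\lambda G}$. Thus $\chi[0]=\varphi$, $\chi[1]=\mu$, and $\delta(\chi[G],\varphi)\le M$. By (3.3) and $0<\lambda q\le2|\lambda|$, a.e. on $\mathbb T$ we have
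$$
|1+\lambda G|^2\bigl(1-|\chi[G]|^2\bigr)\ge1-|\varphi|-|\lambda|e^{-L}=e^{-L}.
$$
So $\chi[G]$ is non-extreme.

For $G,\widetilde G\in\mathcal P$, formula (3.1) gives
$$
\bigl|e_a\circ\chi[G]-e_a\circ\chi[\widetilde G]\bigr|\le\min\left\{2,\ \frac{|\lambda_a|\,|G-\widetilde G|}{|1+\lambda_aG|\,|1+\lambda_a\widetilde G|}\right\}|F_a| . \tag{4.4}
$$
Both factors in the denominator are at least $\frac12$. By (4.4), every pair $(\chi[G],\chi[\widetilde G])$ is good. It remains to pass from $G=0$ to $G=1$ inside $\mathcal P$ in steps of $\delta$-length at most $\varepsilon$.

*Step 2: analytic cut-off functions.* By Fubini's theorem, almost every $\xi\in\mathbb T$ satisfies
$$
\int_{\mathbb T}L(\zeta)\,|\zeta-\xi|^{-1/2}\,dm(\zeta)<\infty . \tag{4.5}
$$
Choose $N\ge2$ such points dividing $\mathbb T$ into open arcs $J_1,\dots,J_N$ with $\sup_a\|1_{J_j}F_a\|\le\varepsilon/4$ for all $j$. Choose $\eta>0$ with $N\eta\le\frac14$ and $8\eta M\le\varepsilon/2$.

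For each $j$ we construct $g_j\in H^\infty$ such that
$$
g_j\text{ is continuous and positive on }J_j,\qquad|g_j|=\eta e^{-L}\ \text{ a.e. off }J_j . \tag{4.6}
$$
Let $\kappa$ map $\mathbb D$ conformally onto the upper half-disc, taking $J_j$ onto $(-1,1)$. This map is a composition of Möbius maps and one square root. If $\xi,\xi'$ are the endpoints of $J_j$, then
$$
|\kappa'(\zeta)|\lesssim|\zeta-\xi|^{-1/2}+|\zeta-\xi'|^{-1/2}.
$$
By (4.5), $L\circ\kappa^{-1}$ is integrable on the upper semicircle. Extend it to a function $L_1$ on $\mathbb T$ with $L_1(\bar w)=L_1(w)$. Let $O$ be the outer function with $|O|=e^{-L_1}$ on $\mathbb T$ and $O(0)>0$. It is bounded, and by symmetry it is positive on $(-1,1)$. Then $g_j=\eta\,O\circ\kappa$ satisfies (4.6).

*Step 3: adding the cut-off functions.* Put $G_0=0$ and $G_j=g_1+\dots+g_j$. These functions lie in $\mathcal P$, since $N\eta\le\frac14$.

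For the pair $G_{j-1},G_j$, the minimum in (4.4) is at most $2$ on $J_j$. Off $J_j$ it is at most $4|\lambda_a||g_j|\le8\eta$. Therefore
$$
\delta\bigl(\chi[G_{j-1}],\chi[G_j]\bigr)\le\frac\varepsilon2+8\eta M\le\varepsilon .
$$

*Step 4: from $G_N$ to $1$.* Put $G^t=(1-t)G_N+t\in\mathcal P$ for $0\le t\le1$. Choose an open neighbourhood $V$ of the $N$ division points with $\sup_a\|1_VF_a\|\le\varepsilon/4$. This is possible because $(\varphi,\psi)$ is diffuse.

There is $c\in(0,1]$ with $g_j\ge c$ on the compact set $J_j\setminus V$ for every $j$. So a.e. off $V$ we can write $G^t=P+E$, where $P\ge c$ and $|\lambda_aE|\le\frac12$. Since $\operatorname{Re}\lambda_a\ge0$,
$$
|1+\lambda_aG^t|\ge|1+\lambda_aP|-\tfrac12\ge\tfrac12|1+\lambda_aP|\ge\tfrac c2|\lambda_a| .
$$
Now (4.4) gives
$$
\delta\bigl(\chi[G^s],\chi[G^t]\bigr)\le\frac\varepsilon2+\frac{4M}{c}\,\|1-G_N\|_\infty\,|s-t| .
$$
A sufficiently fine partition of $[0,1]$ completes the chain from $\varphi$ to $\mu$. ∎

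**Proposition 7.** *Every good pair $(\varphi,\psi)$ is joined by a path in $(\mathcal S,\delta)$ that stays within distance $4\delta(\varphi,\psi)$ of $\varphi$.*

*Proof.* Assume $M=\delta(\varphi,\psi)>0$. We define the path on increasing finite sets $P_k\subset[0,1]$. At stage $k$, the values at neighbouring points of $P_k$ will form a good pair at distance at most $2^{-k}M$.

Start with $P_0=\{0,1\}$ and the values $\varphi,\psi$. To pass from $P_k$ to $P_{k+1}$, insert between each two neighbours a chain from Lemma 6 with $\varepsilon=2^{-k-1}M$, at equally spaced parameters. Repeat a term if necessary, so that every interval is subdivided.

Each newly inserted value is within $2\cdot2^{-k}M$ of the value at its left neighbour in $P_k$. So on an interval between neighbours of $P_k$, all values ever assigned are within
$$
\sum_{i\ge k}2\cdot2^{-i}M=4\cdot2^{-k}M
$$
of the value at the left endpoint. The resulting map on the dense set $\bigcup_kP_k$ is therefore uniformly continuous. It extends to $[0,1]$ because $(\mathcal S,\delta)$ is complete. The case $k=0$ gives the stated bound. ∎

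### 4.3. Proof of Theorem B

**(2)⇒(1)** is clear.

**(1)⇒(3).** MacCluer's theorem [12] gives $\varphi\in\mathcal N$. This also follows from the last assertion of Theorem C with $\psi=0$. Since $\mathcal C_K$ is connected and has more than one point, none of its points is isolated.

**(3)⇒(4).** Choose $\psi_n\ne\varphi$ with $\delta(\psi_n,\varphi)\to0$, and let $\mu_n$ be the midpoint of $\varphi$ and $\psi_n$. By Lemma 4, $\mu_n$ is non-extreme and belongs to $\mathcal N$. By Lemma 2, $\delta(\mu_n,\varphi)\le\delta(\psi_n,\varphi)\to0$.

**(4)⇒(2).** Choose non-extreme $\varphi_n\in\mathcal N$ with $\varphi_0=0$ and $\delta(\varphi_n,\varphi)\to0$. By Lemma 5, each pair $(\varphi_n,\varphi_{n+1})$ is good. Join them by the path of Proposition 7, parametrized on $[1-2^{-n},1-2^{-n-1}]$. The diameters of these paths tend to zero. So their concatenation extends continuously to $t=1$ with value $\varphi$. The resulting path starts at the rank-one operator $C_0$. ∎

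## 5. Bergman spaces

Let $\omega\ge0$ be an integrable radial weight, and assume that $\widehat\omega(z)=\int_{|z|}^1\omega(s)\,ds$ is positive on $\mathbb D$. The space $A^p_\omega$ consists of the analytic functions with $\|f\|^p=\int_{\mathbb D}|f|^p\omega\,dA<\infty$. For $p<1$, "norm" means quasi-norm.

We use two known facts; see [17] and [11, (2.1) and (1.2)]. First, $\omega\in\mathcal D$ if and only if there are $0<\beta_1\le\beta_2$ such that
$$
\left(\frac{1-r}{1-t}\right)^{\beta_1}\lesssim\frac{\widehat\omega(r)}{\widehat\omega(t)}\lesssim\left(\frac{1-r}{1-t}\right)^{\beta_2},\qquad0\le r\le t<1 . \tag{5.1}
$$
Second, for $\omega\in\mathcal D$ and analytic $f$,
$$
\|f\|^p\asymp\int_{\mathbb D}|f(z)|^p\,\frac{\widehat\omega(z)}{1-|z|}\,dA(z). \tag{5.2}
$$
Constants in this section may depend on $p$ and $\omega$.

**Lemma 8.** *Let $X$ be $A^p_\omega$ or $H^2$. For each $\varepsilon>0$ there is $K_\varepsilon>0$ such that, for all $\varphi,\psi\in\mathcal S$ and $z\in\mathbb D$,*
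$$
D_\varphi(z)\ge\varepsilon\quad\Longrightarrow\quad\rho(\varphi(z),\psi(z))\le K_\varepsilon\|C_\varphi-C_\psi\|_{X\to X}.
$$

*Proof.* Let $X=A^p_\omega$. Put $a=\varphi(z)$, fix an integer $k$ with $kp>\beta_2+1$, and let
$$
f(w)=\sigma_{\psi(z)}(w)\left(\frac{1-|a|^2}{1-\bar aw}\right)^k .
$$
Recall the standard estimate
$$
\int_{\mathbb D}\frac{(1-|w|)^{\beta-1}}{|1-\bar aw|^{kp}}\,dA(w)\lesssim(1-|a|)^{\beta+1-kp},\qquad0<\beta<kp-1 .
$$
Together with (5.1) and (5.2), it gives $\|f\|^p\lesssim(1-|a|)\widehat\omega(a)$.

The function $F=(C_\varphi-C_\psi)f$ satisfies $|F(z)|=\rho(\varphi(z),\psi(z))$. By subharmonicity, (5.1) and (5.2),
$$
|F(z)|^p(1-|z|)\widehat\omega(z)\lesssim\|F\|^p\lesssim\|C_\varphi-C_\psi\|^p(1-|a|)\widehat\omega(a).
$$
Since $1-|a|\le2(1-|z|)/\varepsilon$, the claim follows from (5.1).

For $H^2$ the same proof applies with $p=2$, $k=1$ and $\widehat\omega$ replaced by $1$. ∎

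**Lemma 9.** *Let $\chi\in\mathcal S$ with $|\chi(0)|\le r_0<1$. For all $\varepsilon>0$ and $f\in A^p_\omega$,*
$$
\int_{\{D_\chi\le\varepsilon\}}(f^\#\circ\chi)^p\,\omega\,dA\le C(r_0)\,(\varepsilon^{\beta_1}+\varepsilon^{\beta_2})\,\|f\|^p .
$$
*Moreover, $\int_{\mathbb D}(f^\#\circ\chi)^p\,\omega\,dA\le C'(r_0)\|f\|^p$.*

*Proof.* Let $E_a=\{z:D_\chi(z)\le\varepsilon,\ \chi(z)\in\Delta(a,9/10)\}$. The positive harmonic function $\operatorname{Re}\frac{1+\bar a\chi}{1-\bar a\chi}$ is at most $\frac{1+r_0}{1-r_0}$ at the origin. On $E_a$ it is at least a constant multiple of $(1-|a|)^{-1}$. Hence
$$
m\{\zeta:r\zeta\in E_a\}\lesssim1-|a|\qquad\text{for every }r<1 .
$$
Also $1-|z|\lesssim\varepsilon(1-|a|)$ on $E_a$. Integrating in polar coordinates and using (5.1), we get
$$
\int_{E_a}\omega\,dA\lesssim(\varepsilon^{\beta_1}+\varepsilon^{\beta_2})(1-|a|)\,\widehat\omega(a).
$$
The first claim now follows from (1.1), Fubini's theorem and (5.2). The second follows from the first, because $D_\chi\le\frac{1+r_0}{1-r_0}$ by the Schwarz–Pick lemma. ∎

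### Proof of Theorem C

**(b)⇒(a)** is clear.

**(c)⇒(b).** Put $\varphi_t=(1-t)\varphi+t\psi$, so that $|\varphi_t|\le\max\{|\varphi|,|\psi|\}$. Fix $\varepsilon\in(0,1)$, and let $\Omega=\{z:\max\{D_\varphi(z),D_\psi(z)\}\ge\varepsilon\}$. Off $\Omega$ we have $D_{\varphi_t}\le\varepsilon$ for all $t$.

By (c), there is $B_\varepsilon$ such that on $\Omega$,
$$
|\varphi-\psi|\le B_\varepsilon\min\{1-|\varphi|,1-|\psi|\}\le B_\varepsilon(1-|\varphi_t|).
$$
Thus $\rho(\varphi_s,\varphi_t)\le B_\varepsilon|s-t|$ on $\Omega$. If $B_\varepsilon|s-t|<\frac12$, then (1.2) gives
$$
|f\circ\varphi_s-f\circ\varphi_t|\le4B_\varepsilon|s-t|\,f^\#\circ\varphi_t\qquad\text{on }\Omega .
$$
Apply the second part of Lemma 9 on $\Omega$, and the first part off $\Omega$ to both $\varphi_s$ and $\varphi_t$. This yields
$$
\|C_{\varphi_s}-C_{\varphi_t}\|^p\lesssim B_\varepsilon^p|s-t|^p+\varepsilon^{\beta_1},
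$$
with an implied constant independent of $s$, $t$ and $\varepsilon$. This proves (b).

**(a)⇒(c), on $A^p_\omega$ and on $H^2$.** Suppose that (c) fails. We construct an open and closed set that separates $C_\varphi$ from $C_\psi$. MacCluer [12] obtained such sets from angular derivatives at a fixed boundary point. We use limits of rescalings along a sequence of interior points.

Let $d=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance. After interchanging $\varphi$ and $\psi$ if necessary, there are $\varepsilon>0$ and points $z_n$ with $D_\varphi(z_n)\ge\varepsilon$ and $d(\varphi(z_n),\psi(z_n))\to\infty$. Necessarily $|z_n|\to1$. Passing to a subsequence, we may assume
$$
d(0,z_n)\ge n,\qquad d(\varphi(z_n),\psi(z_n))\ge3n .
$$

*Step 1: points where $\varphi$ is almost an isometry.* Put $\ell(z)=d(0,z)-d(0,\varphi(z))$. Then $|\ell+\log D_\varphi|\le\log4$. If $w$ lies on the segment $[0,w']$, the triangle inequality and the Schwarz–Pick lemma give
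$$
\ell(w')-\ell(w)\ge d(w,w')-d(\varphi(w),\varphi(w'))\ge0 . \tag{5.3}
$$
So $\ell$ increases along $[0,z_n]$ from $\ell(0)$ to at most $\log(4/\varepsilon)$. In particular $D_\varphi\ge\varepsilon/16$ on this segment.

Divide the final part of $[0,z_n]$, of hyperbolic length $n$, into $n$ segments of length one. On one of them, say $[w_n,w_n']$, the increment of $\ell$ is $O(1/n)$. By (5.3), and since $d(w_n,z_n)\le n$,
$$
d(\varphi(w_n),\varphi(w_n'))\to1,\qquad D_\varphi(w_n)\ge\frac\varepsilon{16},\qquad d(\varphi(w_n),\psi(w_n))\ge n . \tag{5.4}
$$

*Step 2: the separating set.* Put $b_n=\varphi(w_n)$, and for $\chi\in\mathcal S$ define
$$
\chi^{[n]}=\sigma_{b_n}\circ\chi\circ\sigma_{w_n}.
$$
Pass to a subsequence along which $b_n\to b\in\overline{\mathbb D}$, the points $\sigma_{w_n}(w_n')$ converge to some $\xi_0$, and $\varphi^{[n]}\to R$ locally uniformly. Then $R(0)=0$ and $d(0,R(\xi_0))=d(0,\xi_0)=1$. By the Schwarz lemma, $R$ is a rotation. Let
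$$
\mathcal U=\{\chi\in\mathcal S:\chi^{[n]}\to R\text{ locally uniformly}\}.
$$
Then $\varphi\in\mathcal U$. By (5.4), $|\psi^{[n]}(0)|\to1$, so $\psi\notin\mathcal U$.

*Step 3: $\mathcal U$ is open and closed.* The set $Q=\{\xi\in\mathbb D:\operatorname{Re}(\bar bR(\xi))\le0\}$ contains a half-disc. Let $\chi\in\mathcal U$ and $\xi\in Q$. The identity
$$
D_\chi(\sigma_{w_n}(\xi))=D_\varphi(w_n)\,D_{\chi^{[n]}}(\xi)\,\frac{|1-\bar b_n\chi^{[n]}(\xi)|^2}{|1-\bar w_n\xi|^2}
$$
shows that $\liminf_nD_\chi(\sigma_{w_n}(\xi))\ge\varepsilon/64$.

Put $\eta=1/(2K_{\varepsilon/65})$, which does not depend on $\chi$. Suppose that $\widetilde\chi\in\mathcal S$ and $\|C_\chi-C_{\widetilde\chi}\|<\eta$. By Lemma 8 and the Möbius invariance of $\rho$, for each $\xi\in Q$ we have
$$
\rho\bigl(\chi^{[n]}(\xi),\widetilde\chi^{[n]}(\xi)\bigr)\le\tfrac12\qquad\text{for all large }n .
$$
Let $g$ be any locally uniform subsequential limit of $\widetilde\chi^{[n]}$. Then $\rho(R(\xi),g(\xi))\le\frac12$ on $Q$, so $|g(\xi)-R(\xi)|\lesssim1-|\xi|$ there. The bounded analytic function $g-R$ thus has radial limit zero on an arc. Hence $g=R$, and by Montel's theorem $\widetilde\chi\in\mathcal U$.

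So $\{C_\chi:\chi\in\mathcal U\}$ contains the ball of fixed radius $\eta$ about each of its points. It is therefore open and closed. It contains $C_\varphi$ but not $C_\psi$, so these operators lie in different components. ∎
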